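\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Calogero--Moser Loci]{An Explicit Characterization of Calogero--Moser
Loci\\ at Zero and Finite Lattice Spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Applying the residue theorem to conserved densities, we sharpen and deform the
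Gesztesy--Unterkofler--Weikard characterization of elliptic KdV potentials.
The locus equations at any one pole, whatever its multiplicity, follow from
those at the other poles, and near a potential of genus $g$ one can dispense
with $g$ equations. The characterization is the case $\eta=0$ of an explicit
characterization of algebro-geometric Volterra operators with step $\eta$. For
Toda operators we give a finite residue criterion which allows arbitrary
collisions. Finally, every elliptic KdV potential is a continuum limit of
algebro-geometric Volterra operators with the same periods.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the equations which constrain the poles of rational, simply
periodic, and elliptic algebro-geometric solutions of the Korteweg--de Vries
(KdV), Volterra, and Toda hierarchies. We show that the known KdV locus
equations are partly superfluous, and that they belong to a family of explicit
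equations characterizing algebro-geometric difference operators. The main tools
are the residues of conserved densities and an estimate for continued
fractions.

We begin with the differential case. In this introduction all coefficients are
elliptic with period lattice $\Lambda$; the hierarchies are reviewed in Appendix
\ref{sA}. Gesztesy, Unterkofler, and Weikard \cite{GUW06} proved that a
nonconstant elliptic function $q$ is a KdV potential if and only if
\begin{equation}
q(z)=q_0-\sum_{\ell=1}^M s_\ell(s_\ell+1)\wp(z-\zeta_\ell), \label{1.1}
\end{equation}
with $q_0\in\C$, $s_\ell\in\N$, and $\zeta_\ell$ distinct modulo $\Lambda$, and
for every $\ell$,
\begin{equation}
\sum_{\ell'\neq\ell}s_{\ell'}(s_{\ell'}+1)
\wp^{(2k-1)}(\zeta_\ell-\zeta_{\ell'})=0,\quad 1\le k\le s_\ell. \label{1.2}
\end{equation}
The rational version is due to Duistermaat and Gr\"unbaum \cite{DG86}, and the
set defined by \eqref{1.2} is called the DG locus. If all $s_\ell=1$, it is the
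Calogero--Moser locus of Airault, McKean, and Moser \cite{AMM77}.

Now let $\eta$ have infinite order in $\C/\Lambda$, put $(Tf)(z)=f(z+\eta)$, and
consider the Volterra operator $T+u\,T^{-1}$. It is called
\emph{algebro-geometric} if it commutes with a difference operator with elliptic
coefficients which is not a polynomial in it. A coset $\zeta+\eta\Z$ in
$\C/\Lambda$ is called a \emph{string}. A double pole of $q$ will correspond to
two simple poles of $u$ on one string. The counterpart of the Fuchs condition is
therefore that $u$ have at most two poles on each string, counting
multiplicity. With $\sigma$ the Weierstrass function, put
\begin{equation}
\varphi_s(z)=\frac{\sigma(z+(s+\frac12)\eta)\,\sigma(z-(s+\frac12)\eta)}
{\sigma(z+\frac12\eta)\,\sigma(z-\frac12\eta)},\quad s\in\N. \label{1.3}
\end{equation}
The role of \eqref{1.1} is taken over by
\begin{equation}
u(z)=C\prod_{\ell=1}^M\varphi_{s_\ell}\big(z-\zeta_\ell-\tfrac12\eta\big),
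\quad C\neq0, \label{1.4}
\end{equation}
and that of \eqref{1.2} by
\begin{equation}
\prod_{\ell'\neq\ell}
\frac{\varphi_{s_{\ell'}}(\zeta_\ell-\zeta_{\ell'}+(k-\frac12)\eta)}
{\varphi_{s_{\ell'}}(\zeta_\ell-\zeta_{\ell'}-(k-\frac12)\eta)}=1,
\quad 1\le k\le s_\ell. \label{1.5}
\end{equation}
Our principal result is the following.

\begin{theorem}\label{t1.1}
$(i)$ A nonconstant elliptic function $q$ is a KdV potential if and only if it
has the form \eqref{1.1} and \eqref{1.2} holds for all $\ell$ with at most one
exception.\\
$(ii)$ Let $u$ be a nonconstant elliptic function with at most two poles on each
string. Then $T+u\,T^{-1}$ is algebro-geometric if and only if $u$ has the form
\eqref{1.4}, with the $\zeta_\ell$ on distinct strings, and \eqref{1.5} holds for
all $\ell$ with at most one exception.\\
In both cases the equations then hold for every $\ell$.
\end{theorem}

Part $(i)$ removes $\max_\ell s_\ell$ equations from the theorem of
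\cite{GUW06}. Near a potential of genus $g$ we can remove $g$ of them (Theorem
\ref{t3.1}). Part $(i)$ is also the case $\eta=0$ of part $(ii)$, in the sense
that suitable divided differences of the equations \eqref{1.5} are holomorphic
at $\eta=0$ and reduce there to \eqref{1.2}. The restriction on the number of
poles is lifted in Theorem \ref{t2.5}, which characterizes all algebro-geometric
Toda operators $T+b+u\,T^{-1}$ by finitely many residue conditions.

In the collisionless case, where all $s_\ell=1$, the equations \eqref{1.5} read
\begin{equation}
\prod_{j'\neq j}\frac{\sigma(z_j-z_{j'}+2\eta)\,\sigma(z_j-z_{j'}-\eta)^2}
{\sigma(z_j-z_{j'}-2\eta)\,\sigma(z_j-z_{j'}+\eta)^2}=1,\quad 1\le j\le N.
\label{1.6}
\end{equation}
Equations of this kind were found by Zabrodin \cite{Za99}, who inserted a pole
ansatz into the Volterra equation. Because these equations are dependent, it is
not clear that a solution at $\eta=0$ survives for $\eta\neq0$. Our second result
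says that every one does.

\begin{theorem}\label{t1.2}
Let $\eta_n\to0$ have infinite order in $\C/\Lambda$. For every elliptic KdV
potential $q$ there are elliptic functions $u_n$ with the periods $\Lambda$ such
that $T+u_nT^{-1}$, with step $\eta_n$, is algebro-geometric and
$\eta_n^{-2}\ln(u_n)\to q$ locally uniformly away from the poles of $q$.
\end{theorem}

Formally, $\eta_n^{-2}(T+u_nT^{-1}-2)$ then tends to $d^2/dz^2+q$. Such
deformations are known for the Lam\'e potentials \cite{KZ95} and for other
classical families \cite{Tr03}, \cite{Ch07}. We are not aware of a result
covering all elliptic KdV potentials. The literature is discussed further in
Remark \ref{r2.9}.

Section \ref{s2} proves Theorem \ref{t1.1}, together with its rational and simply
periodic versions and the Toda criterion. Section \ref{s3} derives the local
relations among the locus equations. Section \ref{s4} applies them to the
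continuum limit and proves Theorem \ref{t1.2}. Appendix \ref{sA} collects the
recursions for the three hierarchies, and Appendix \ref{sB} contains the estimate
for continued fractions.

\section{Rational, simply periodic, and elliptic solutions\\ of the stationary
Toda, Volterra, and KdV hierarchies}\label{s2}

We treat the three classes of coefficients together. Let $\Lambda$ be $\{0\}$,
$\omega\Z$, or a lattice of rank two, and let $X=\C/\Lambda$. Accordingly, let $K$
be the field of rational functions of $z$, of rational functions of
$e^{2\pi iz/\omega}$, or of elliptic functions. Put
\[
\nu(z)=z,\qquad \frac{\omega}{\pi}\sin\Big(\frac{\pi z}{\omega}\Big)
e^{\pi^2z^2/(6\omega^2)},\qquad \sigma(z),
\]
respectively, and $\cP=-(\ln\nu)''$. In \eqref{1.1}--\eqref{1.6} we now read $\cP$
for $\wp$ and $\nu$ for $\sigma$. The \emph{ends} of $X$ are $z=\infty$ in the
rational case and $\operatorname{Im}(z/\omega)=\pm\infty$ in the simply periodic
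case. All coefficients of operators are assumed to lie in $K$ and to have finite
limits at the ends.

If $f$ is a polynomial in derivatives of \eqref{1.1} or in shifts of \eqref{1.4},
then
\begin{equation}
\sum_{\zeta\in X}\Res_\zeta f=0. \label{2.1}
\end{equation}
Indeed, $f$ is a constant plus $O(z^{-2})$ in the rational case, and has equal
limits at the two ends in the simply periodic case.

The result to be sharpened is the following.

\begin{theorem}[Gesztesy, Unterkofler, and Weikard \cite{GUW06}]\label{t2.1}
A nonconstant $q\in K$ with finite limits at the ends is a KdV potential if and
only if it has the form \eqref{1.1} and \eqref{1.2} holds for every $\ell$.
\end{theorem}

For the rest of this section $\eta$ has infinite order in $X$, so that
$\eta$-periodic elements of $K$ are constant. We write $f^\pm(z)=f(z\pm\eta)$ and
consider
\begin{equation}
L=T+b+u\,T^{-1}. \label{2.2}
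\end{equation}
Here $u\not\equiv0$, and the limits of $u$ at the ends are assumed to be nonzero.
Hence $\sum_{\zeta\in X}\ord_\zeta u=0$.

Along the string through $\zeta$ we use the germs
$u_i(\eps)=u(\zeta+i\eta+\eps)$ and $b_i(\eps)=b(\zeta+i\eta+\eps)$, $i\in\Z$.
Zeros, poles, and holomorphy of germs always refer to $\eps=0$. The site $i$ is
\emph{regular} if $u_i$ and $b_i$ are holomorphic and $u_i(0)\neq0$, and
\emph{singular} otherwise. A \emph{window} is a finite interval of sites which
contains all singular sites of the string.

Let $J_{m,n}$ be the tridiagonal matrix representing $L$ on the sites
$m,\dots,n$, and let $D_{m,n}=\det(E-J_{m,n})$, with $D_{m,m-1}=1$ and
$D_{m,m-2}=0$. Then $D_{m,n}=(E-b_n)D_{m,n-1}-u_nD_{m,n-2}$, so the transfer
matrix of $L\psi=E\psi$ is
\begin{equation}
Y_{m,n}=A_n\cdots A_m=\begin{pmatrix}D_{m,n}&-u_mD_{m+1,n}\\
D_{m,n-1}&-u_mD_{m+1,n-1}\end{pmatrix},\quad
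A_i=\begin{pmatrix}E-b_i&-u_i\\1&0\end{pmatrix}. \label{2.3}
\end{equation}
Its determinant is $u_m\cdots u_n$.

\begin{definition}\label{d2.2}
$(i)$ An interval $[m,n]$ is \emph{apparent} if $Y_{m,n}$ is holomorphic for all
$E$ and $\sum_{i=m}^n\ord u_i=0$. A string is apparent if one of its windows, and
hence each of them, is apparent.\\
$(ii)$ Let $\rho_j$ be the coefficient of $T^0$ in $L^j$. Thus $\rho_1=b$,
$\rho_2=b^2+u+u^+$, and so on. For a given string, put
\[
\Gamma_j=\sum_{i\in\Z}\big(\text{principal part of }\rho_j(\zeta+i\eta+\eps)
\text{ at }\eps=0\big).
\]
Only finitely many terms of this sum are nonzero.
\end{definition}

The $\rho_j$ are the conserved densities of the Toda hierarchy. The first lemma
concerns the formal series $G$ and $H$ of \eqref{A.2}.

\begin{lemma}\label{l2.3}
Suppose that the singular sites on all strings are covered by disjoint apparent
intervals. Suppose also that $Y_{i,j}$ has a pole of order at most $p$ whenever
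$i\le j$ lie in the same interval. Then the coefficients of $G$ and $H$ have
poles only at sites of these intervals, and of order at most $2p$.
\end{lemma}

\begin{proof}
Take $m\ll i\ll n$ in \eqref{A.2}. The denominator $D_{m,n}$ is monic in $E$ and
has holomorphic coefficients. By \eqref{2.3}, each numerator is, up to sign, an
entry of $Y_{m,i-1}$ times an entry of $Y_{i,n}$ or $Y_{i+1,n}$. These matrices
are holomorphic if $i$ lies in none of the intervals. Otherwise they have poles
of order at most $p$.
\end{proof}

The next lemma is the key step. Like Lemma \ref{l2.6} below, it applies to
arbitrary sequences of meromorphic germs $u_i\not\equiv0$, $b_i$ with finitely
many singular sites.

\begin{lemma}\label{l2.4}
Let $[1,d]$ be a window and assume $\sum_i\ord u_i=0$.\\
$(i)$ If $Y_{1,d}$ is holomorphic, then $\Gamma_j=0$ for all $j$.\\
$(ii)$ If $Y_{1,d}$ has a pole of order $p\ge1$, then $\Gamma_j\neq0$ for some
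$j\le2d$. The first nonzero $\Gamma_j$ has a pole of order at most $p$.
\end{lemma}

\begin{proof}
For $n\in\N$ put
\[
x=\frac{D_{1-n,-1}}{D_{1-n,0}},\quad y=\frac{D_{d+2,d+n}}{D_{d+1,d+n}},\quad
W=(1,\,-u_{d+1}y)\,Y_{1,d}\begin{pmatrix}1\\x\end{pmatrix}.
\]
By \eqref{2.3}, $D_{1-n,d+n}=D_{1-n,0}D_{d+1,d+n}W$. Expand in powers of $1/E$.
The series $x$ and $y$ have holomorphic coefficients. So do $E^{-n}D_{1-n,0}$ and
$E^{-n}D_{d+1,d+n}$, both of which start with $1$. Moreover,
\[
E^{-d-2n}D_{1-n,d+n}=\exp\Big(-\sum_{j\ge1}\frac{\tr (J_{1-n,d+n}^j)}{jE^j}\Big).
\]
Both $\rho_j$ and the trace are sums over weighted closed paths of length $j$.
Only paths meeting the window can contribute a pole. Hence the principal part of
the trace is $\Gamma_j$ whenever $j\le n$. For $j\le n$ we conclude:
\begin{itemize}
\item[$(*)$] If $\Gamma_1=\dots=\Gamma_{j-1}=0$, then the coefficients of
$E^{0},\dots,E^{1-j}$ in $E^{-d}W$ are holomorphic, and the coefficient of
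$E^{-j}$ has principal part $-\Gamma_j/j$.
\end{itemize}
If $Y_{1,d}$ is holomorphic, then so are all coefficients of $W$. Since $n$ is
arbitrary, $(i)$ follows by induction on $j$.

For $(ii)$ take $n=2d$ and write $Y_{1,d}=\eps^{-p}(Y_0+O(\eps))$. As
$\det Y_{1,d}$ is holomorphic, $Y_0$ has rank one. Thus
$Y_0=(\alpha,\beta)^\top(\gamma,\delta)$ with polynomials
$\alpha,\beta,\gamma,\delta$ in $E$. The coefficient of $\eps^{-p}$ in $W$ is
\[
W_0=\big(\alpha-u_{d+1}\beta y\big)\big(\gamma+\delta x\big)\big|_{\eps=0}.
\]
Set $\deg 0=-1$. The off-diagonal entries of \eqref{2.3} have degree at most
$d-1$, and the lower right entry has degree at most $d-2$. It follows that
$\deg\beta,\deg\delta\le d-1$ and $\deg\beta+\deg\delta\le d-2$.

At $\eps=0$, the functions $x$ and $y$ are continued fractions formed from
regular sites. Lemma \ref{lB.1} therefore gives $W_0\neq0$ and
\[
\deg W_0\ge-\deg\beta-\deg\delta-2\ge-d.
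\]
Hence the coefficient of $E^{-j}$ in $E^{-d}W$ has a pole for some $j\le2d$. No
coefficient has a pole of order greater than $p$. Now $(ii)$ follows from $(*)$.
\end{proof}

This leads to an explicit characterization with no restriction on collisions.

\begin{theorem}\label{t2.5}
For $L$ as in \eqref{2.2} the following are equivalent.\\
$(i)$ $L$ is algebro-geometric.\\
$(ii)$ Every string is apparent.\\
$(iii)$ On each string with singular sites,
\begin{equation}
\sum_i\ord u_i=0\quad\text{and}\quad\Gamma_j=0\ \text{ for }1\le j\le2d,
\label{2.4}
\end{equation}
where $d$ is the length of the smallest window.
\end{theorem}

\begin{proof}
Lemma \ref{l2.4} shows that $(ii)$ and $(iii)$ are equivalent.

Assume $(ii)$. By Lemma \ref{l2.3}, the coefficients of $G$ and $S=1+2H$ have
poles of bounded order at finitely many points. They also have finite limits at
the ends. Hence they lie in a finite-dimensional subspace $K_0$ of $K$. For
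unknowns in $K_0\otimes\C(E)$, the equations \eqref{A.3} form a finite
homogeneous linear system over $\C(E)$. It has a nonzero solution over the
extension field $\C((1/E))$, and therefore one over $\C(E)$. Clearing
denominators gives a matrix $V$ as in \eqref{A.1}. This proves $(i)$.

Assume $(i)$, and let $V$ be as in \eqref{A.1}. Its determinant is
$\eta$-periodic, so $R=-\det V$ lies in $\C[E]$. We claim that $R$ is not a square
in $\C(E)$. Otherwise $V$ has an eigenline in $K(E)^2$, and $A$ maps this line to
its shift. The line cannot be spanned by $(1,0)^\top$. So it is spanned by some
$(w,1)^\top$, with $w\ne0$ and $w^+=E-b-u/w$. Write $w=P/Q$ in lowest terms in
$K[E]$. Then $w^+=((E-b)P-uQ)/P$ is in lowest terms too. Comparing denominators
gives $\deg P=\deg Q$, and comparing numerators then gives $\deg P=\deg P+1$. This
contradiction proves the claim.

On a given string, choose a window $[m,n]$ such that the germs $V_m$ and
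$V_{n+1}$ of $V$ are holomorphic. Write $Y_{m,n}=\eps^{-p}(Y_0+O(\eps))$ with
$Y_0\neq0$. Here $p\ge0$, because $D_{m,n}$ is monic. From
$Y_{m,n}V_m=V_{n+1}Y_{m,n}$ we see that the kernel of $Y_0$ in $\C(E)^2$ is
invariant under $V_m(0)$. The characteristic polynomial $\lambda^2-R$ of $V_m(0)$
is irreducible, so this kernel is trivial. Therefore $\sum_i\ord u_i=-2p$. The
orders of $u$ on all strings add up to zero, so $p=0$ on every string. This
proves $(ii)$.
\end{proof}

For Volterra operators with two poles on a string, the conditions can be solved.
They express a mirror symmetry.

\begin{lemma}\label{l2.6}
Let $b=0$.\\
$(i)$ Let $s\in\N$. Suppose that $u_0,u_1$ have simple poles, that
$u_{-s},u_{s+1}$ have simple zeros, and that the other sites of $[-s,s+1]$ are
regular. Then $Y_{i,j}$ has at most a simple pole for $i,j$ in this interval. The
interval is apparent if and only if
\begin{equation}
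\Res u_0+\Res u_1=0,\qquad u_k(0)=u_{1-k}(0),\quad2\le k\le s. \label{2.5}
\end{equation}
$(ii)$ Suppose that $u$ has one or two poles, counting multiplicity, on an
apparent string. Then, after relabeling, its singular sites are exactly those
described in $(i)$, for some $s$.
\end{lemma}

\begin{proof}
No monomial in an entry of \eqref{2.3} contains a square or two consecutive
$u_i$. This gives the first claim in $(i)$. Expansion along the site $0$ yields
\begin{equation}
D_{-n,n}=D_{-n,-1}D_{1,n}\,(E-u_0x-u_1y), \label{2.6}
\end{equation}
where
\[
x=\frac{D_{-n,-2}}{D_{-n,-1}}=\cfrac{1}{E-\cfrac{u_{-1}}{E-\cdots}},\qquad
y=\frac{D_{2,n}}{D_{1,n}}=\cfrac{1}{E-\cfrac{u_{2}}{E-\cdots}}.
\]
Suppose that the only poles among $u_{1-n},\dots,u_n$ are simple poles of $u_0$
and $u_1$. Then \eqref{2.6} is holomorphic if and only if the two residues are
opposite and $x=y$ at $\eps=0$. The latter means that $u_k(0)=u_{1-k}(0)$ for
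$k=2,\dots,n$, up to and including the first $k$ for which these values vanish.

In the situation of $(i)$, the entries of $Y_{-s,s+1}$ are $D_{-s,s}$,
$ED_{-s,s}-u_{s+1}D_{-s,s-1}$, and two determinants multiplied by $-u_{-s}$. The
zeros of $u_{-s}$ and $u_{s+1}$ cancel simple poles. Hence $Y_{-s,s+1}$ is
holomorphic if and only if $D_{-s,s}$ is. Taking $n=s$ proves $(i)$.

For $(ii)$, Lemma \ref{l2.4} gives $\Gamma_2=\Gamma_4=0$. These are the principal
parts of $2\sum_iu_i$ and of $\sum_i(2u_i^2+4u_iu_{i+1})$. The first equation
shows that there are two simple poles, with residues $c$ and $-c$. If they were
not adjacent, $\Gamma_4$ would contain the term $4c^2\eps^{-2}$. So we may label
them $0$ and $1$.

The string also carries exactly two zeros, counting multiplicity. Since
$D_{-n,n}$ is holomorphic for large $n$, the first zeros on the two sides lie at
mirror sites $-s$ and $s+1$. They are therefore simple, and there are no others.
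\end{proof}

The differential case requires a counterpart of Lemma \ref{l2.4}. The $f_j$ below
are the KdV densities \eqref{A.4}.

\begin{lemma}\label{l2.7}
Let $s,k\in\N$. Suppose that $q(z)+s(s+1)z^{-2}$ is holomorphic at $0$ and has odd
part $Qz^{2k-1}+O(z^{2k+1})$.\\
$(i)$ If $k>s$, the principal part of every $f_j$ is a linear combination of
$z^{-2},z^{-4},\dots,z^{-2s}$.\\
$(ii)$ If $k\le s$ and $Q\neq0$, then $\Res_0f_{k+1}\neq0$.
\end{lemma}

\begin{proof}
Put $m=\min(j,s)$. Suppose that $f_j$ has odd part $O(z)$ and even part
$\alpha_jz^{-2m}+O(z^{2-2m})$. This holds for $j=0$ with $\alpha_0=1$. By
\eqref{A.4}, the odd part of $f_{j+1}'$ is
\[
(2m+1)\big(s(s+1)-m(m+1)\big)\alpha_jz^{-2m-3}+O(z^{-2m-1}).
\]
Hence the even part of $f_{j+1}$ again has the stated form, and $\alpha_j\neq0$
for $j\le s$.

The even part of $f_{j+1}'$ has two contributions. The odd part of $f_j$
contributes only $O(1)$, because its linear term produces opposite multiples of
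$z^{-2}$ in $qf_j'$ and in $\frac12q'f_j$. The odd part of $q$ contributes
\[
\big(k-\tfrac12-2m\big)Q\alpha_jz^{2(k-m-1)}+O(z^{2(k-m)}).
\]
If $m<k$, this is $O(1)$, so the odd part of $f_{j+1}$ is $O(z)$ and the induction
continues. This proves $(i)$. If $k\le s$, the induction reaches $j=k$ and gives
$\Res_0f_{k+1}=(k+\frac12)Q\alpha_k$. This proves $(ii)$.
\end{proof}

We can now prove Theorem \ref{t1.1} in all three cases.

\begin{theorem}\label{t2.8}
Both parts of Theorem \ref{t1.1} hold for rational, simply periodic, and elliptic
coefficients, under the standing assumptions at the ends of $X$.
\end{theorem}

\begin{proof}
$(i)$ Let $q$ have the form \eqref{1.1}. Its Laurent coefficient of
$(z-\zeta_\ell)^{2k-1}$ is $-1/(2k-1)!$ times the left-hand side of \eqref{1.2}.
Suppose that \eqref{1.2} holds for all $\ell\neq\ell_0$. By Lemma
\ref{l2.7}\,$(i)$, no $f_j$ has a residue at these poles. By \eqref{2.1}, no $f_j$
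has a residue at $\zeta_{\ell_0}$ either. Lemma \ref{l2.7}\,$(ii)$ then shows that
\eqref{1.2} holds for $\ell_0$. Theorem \ref{t2.1} completes the proof of $(i)$.

$(ii)$ First let $u$ have the form \eqref{1.4}, with the $\zeta_\ell$ on distinct
strings, and put
\begin{equation}
U_\ell(z)=C\prod_{\ell'\neq\ell}\varphi_{s_{\ell'}}(z-\zeta_{\ell'}). \label{2.7}
\end{equation}
On the string through $\zeta_\ell$,
\[
u_i(\eps)=\varphi_{s_\ell}\big((i-\tfrac12)\eta+\eps\big)\,
U_\ell\big(\zeta_\ell+(i-\tfrac12)\eta+\eps\big),
\]
and the second factor has neither zeros nor poles. Thus Lemma \ref{l2.6}\,$(i)$
applies with $s=s_\ell$. Since $\varphi_s$ is even, the conditions \eqref{2.5}
become
\[
U_\ell\big(\zeta_\ell+(k-\tfrac12)\eta\big)
=U_\ell\big(\zeta_\ell-(k-\tfrac12)\eta\big),\quad1\le k\le s_\ell.
\]
So this string is apparent if and only if \eqref{1.5} holds for $\ell$.

Suppose that the operator is algebro-geometric. By Theorem \ref{t2.5} and Lemma
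\ref{l2.6}\,$(ii)$, $u$ has the same divisor as a product \eqref{1.4}. Their
quotient is finite and nonzero at the ends, hence constant. By the preceding
paragraph, \eqref{1.5} holds for every $\ell$.

Conversely, suppose that \eqref{1.5} holds for all $\ell\neq\ell_0$. By Lemma
\ref{l2.4}\,$(i)$, all $\Gamma_j$ vanish on the corresponding strings. Applying
\eqref{2.1} to $\rho_j$ shows that no $\Gamma_j$ has a residue on the remaining
string. Suppose that this string is not apparent. Its transfer matrix then has a
simple pole, by Lemma \ref{l2.6}\,$(i)$. By Lemma \ref{l2.4}\,$(ii)$, its first
nonzero $\Gamma_j$ is a nonzero multiple of $1/\eps$, a contradiction. Hence all
strings are apparent, and Theorem \ref{t2.5} applies.
\end{proof}

\begin{remark}\label{r2.9}
$(i)$ For $k=1$, the redundancy in Theorem \ref{t1.1}\,$(i)$ is the familiar fact
that the forces between the poles add up to zero. For $k\ge2$ it rests on the
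higher conservation laws. Two exceptions cannot be allowed, as $M=2$ with generic
$\zeta_1-\zeta_2$ shows. Lemma \ref{l2.7}\,$(i)$ is a local form of the
description of the $f_j$ in \cite{GUW06}. For $s=1$, the vanishing of the
residues appears in the work of Treves \cite{Tv01}.\\
$(ii)$ The equivalence of $(i)$ and $(ii)$ in Theorem \ref{t2.5} serves here as a
tool. It is modeled on the theorem of Gesztesy and Weikard \cite{GW96}, and the
passage from bounded poles to a commuting operator is borrowed from the
differential case, cf.\ \cite{CEO03}. Krichever and Shiota \cite{KS10} proved the
related statement that abelian solutions of the 2D Toda lattice are
algebro-geometric. Apparent singularities of difference equations are treated in
\cite{ABH06}. The $\Gamma_j$ are orbit residues of the kind used in
\cite{DHRS18}.\\
$(iii)$ The case $M=1$ of \eqref{1.4} is the difference Lam\'e operator of
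Krichever and Zabrodin \cite{KZ95}. If all $\zeta_\ell$ are half-periods, then
\eqref{1.5} holds by parity; compare \cite{Tr03}, \cite{Ch07}. Collisionless loci
for discrete equations appear in \cite{KWZ98}, \cite{Za99}. Mauleshova and
Mironov \cite{MM26} discretize finite-gap potentials by operators of a different,
one-point, type. Recent work on the system \eqref{1.2} itself counts its even
solutions \cite{Tr25}, \cite{CWW26}.
\end{remark}

The next example shows that Theorem \ref{t2.5} covers collisions which have no
counterpart for KdV.

\begin{example}
Let $\eta=1$, $b=0$, $\tau(z)=z^3-z+t$, and
\[
u(z)=\frac{\tau(z+1)\tau(z-2)}{\tau(z)\tau(z-1)}.
\]
At a root $z$ of $\tau$ one has $\tau(z\pm1)=\pm3z(z\pm1)$ and
$\tau(z\pm2)=\pm6(z\pm1)^2$. Hence $\tau(z)$ divides
$\tau(z+1)^2\tau(z-2)+\tau(z-1)^2\tau(z+2)$ for generic $t$, and so for all $t$.

For $t=2/(3\sqrt3)$, the polynomial $\tau$ has a double and a simple root, on
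different strings. On each of these strings the divisibility says that $u_0+u_1$
is holomorphic. So $D_{-1,1}=E(E^2-u_0-u_1)$ is holomorphic, and as in Lemma
\ref{l2.6} so is $Y_{-1,2}$. Thus $L$ is algebro-geometric although exactly two
roots have collided. For KdV, the number of colliding roots is always triangular.
\end{example}

\section{Additional results on the DG locus and its deformation}\label{s3}

In this section we combine \eqref{1.2} and \eqref{1.5} into one holomorphic system
and find relations among its equations. We fix $s_1,\dots,s_M$ and take $q_0=0$,
$C=1$. Let $\zeta^0\in\C^M$ have components which are distinct modulo $\Lambda$.
The step $\eta$ is now any small complex number.

Since $(\ln\nu)''=-\cP$, we have
\begin{equation}
\ln\varphi_s(z)=-s(s+1)\eta^2\cP(z)+O(\eta^4) \label{3.1}
\end{equation}
locally uniformly away from $\Lambda$. With $U_\ell$ as in \eqref{2.7}, it follows
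that
\[
\eta^{-2}\ln\frac{U_\ell(\zeta_\ell+x)}{U_\ell(\zeta_\ell-x)}
=x\,v_\ell(x^2;\zeta,\eta),
\]
where $v_\ell$ is holomorphic near $(0;\zeta^0,0)$. For $1\le k\le s_\ell$, let
$\Phi_{\ell,k}(\zeta,\eta)$ be the divided difference of $v_\ell$ at the $k$ nodes
$(i-\frac12)^2\eta^2$, $1\le i\le k$. It is holomorphic near $(\zeta^0,0)$.

For small $\eta\neq0$, the equations $\Phi_{\ell,1}=\dots=\Phi_{\ell,s_\ell}=0$
are equivalent to \eqref{1.5} for this $\ell$. At $\eta=0$ they are the equations
\eqref{1.2}, because
\[
\Phi_{\ell,k}(\zeta,0)=-\frac{2}{(2k-1)!}\sum_{\ell'\neq\ell}
s_{\ell'}(s_{\ell'}+1)\cP^{(2k-1)}(\zeta_\ell-\zeta_{\ell'}).
\]

\begin{theorem}\label{t3.1}
Suppose that $\zeta^0$ satisfies \eqref{1.2} and that the corresponding potential
$q$ has genus $g$. Then, near $(\zeta^0,0)$, some $g$ of the functions
$\Phi_{\ell,k}$ are linear combinations of the others with holomorphic
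coefficients. In particular, near $\zeta^0$ the system \eqref{1.2} is equivalent
to $\sum_\ell s_\ell-g$ of its equations.
\end{theorem}

\begin{proof}
Fix $\ell$ and $j\ge2$. To separate the equations at $\zeta_\ell$ we introduce
parameters $t=(t_1,\dots,t_{s_\ell})$ and replace $u$, near $\zeta_\ell^0$, by
\[
u_t(z)=u(z)\exp\Big(\eta^2\sum_{k=1}^{s_\ell}
t_k\big(z-\zeta_\ell-\tfrac12\eta\big)^{2k-1}\Big).
\]
This adds $2\sum_kt_kx^{2k-2}$ to $v_\ell(x^2)$. The resulting divided differences
are
\[
\Phi_{\ell,k}(\zeta,\eta,t)=\Phi_{\ell,k}(\zeta,\eta)+2t_k
+\sum_{i>k}O(\eta^2)\,t_i.
\]
Together with $\zeta$ and $\eta$, they form local coordinates at $(\zeta^0,0,0)$.

Let $F_j$ be the renormalized Volterra density \eqref{A.6}. For a small fixed
$\delta>0$ put
\[
r_{j,\ell}(\zeta,\eta,t)=\frac1{2\pi i}\oint_{|z-\zeta_\ell^0|=\delta}
F_j[u_t](z)\,dz.
\]
By \eqref{3.1} and Lemma \ref{lA.1}, this function is holomorphic near
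$(\zeta^0,0,0)$.

Suppose that $\eta\neq0$ and that $\Phi_{\ell,k}(\zeta,\eta,t)=0$ for all $k$. By
Lemma \ref{l2.6}\,$(i)$, the interval $[-s_\ell,s_\ell+1]$ is apparent for $u_t$.
Any given $\Gamma_i$ depends only on sites near this interval, so we may replace
$u_t$ by $1$ at distant sites. Lemma \ref{l2.4}\,$(i)$ then gives $\Gamma_i=0$.
Now $F_j$ is a linear combination of $1$ and coefficients of $H$, and
$H+H^+=EG-1$ by \eqref{A.3}. Hence the residues of $F_j[u_t]$ inside the circle
add up to zero, that is, $r_{j,\ell}=0$.

By continuity, $r_{j,\ell}$ vanishes on the whole coordinate subspace on which
these $\Phi_{\ell,k}$ vanish. Therefore
\begin{equation}
r_{j,\ell}=\sum_{k=1}^{s_\ell}a_{j,\ell,k}\,\Phi_{\ell,k} \label{3.2}
\end{equation}
with holomorphic $a_{j,\ell,k}$. At $(\zeta,\eta)=(\zeta^0,0)$, Lemma \ref{lA.1}
shows that $r_{j,\ell}$ is the residue at $\zeta^0_\ell$ of
$f_j[q+\sum_kt_k(z-\zeta^0_\ell)^{2k-1}]$. Differentiating \eqref{3.2} with
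respect to $t_k$ and using \eqref{A.5}, we obtain
\begin{equation}
2a_{j,\ell,k}(\zeta^0,0,0)=\big(j-\tfrac12\big)
\Res_{\zeta^0_\ell}\big[(z-\zeta^0_\ell)^{2k-1}f_{j-1}(z)\big]. \label{3.3}
\end{equation}

Now set $t=0$ and sum \eqref{3.2} over $\ell$. By \eqref{2.1}, and by continuity
at $\eta=0$,
\begin{equation}
\sum_{\ell,k}a_{j,\ell,k}(\zeta,\eta,0)\,\Phi_{\ell,k}(\zeta,\eta)=0. \label{3.4}
\end{equation}
By Lemma \ref{l2.7}\,$(i)$, the residues in \eqref{3.3} list all coefficients of
the principal parts of $f_{j-1}$. These principal parts determine $f_{j-1}$ up to
a constant. Hence the matrix \eqref{3.3}, with rows $j$ and columns $(\ell,k)$,
has rank $\dim\operatorname{span}\{f_1',f_2',\dots\}=g$. Choose a nonzero
$g\times g$ minor and solve the corresponding $g$ relations \eqref{3.4}.
\end{proof}

\section{An application to the continuum limit}\label{s4}

The relations of Section \ref{s3} make it possible to deform solutions of
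\eqref{1.2} by a dimension count. In this section $\Lambda$ has rank two.

Let $\widehat\cL_N$ be the set of divisors $[z_1,\dots,z_N]$ in the symmetric
product $X^N/S_N$ for which $-2\sum_j\wp(z-z_j)$ is a KdV potential. By Theorem
\ref{t2.1}, this is the DG locus, all collision types included. We need its known
structure.

\begin{theorem}[Treibich and Verdier \cite{TV90}, \cite{TV93}; see also
\cite{Tr01} and the summary in {\cite[Sect.~1]{Tr25}}]\label{t4.1}
The set $\widehat\cL_N$ is a finite disjoint union of irreducible subvarieties,
each of which is the compactified Jacobian of a possibly singular hyperelliptic
curve. On a dense open subset of each component the $z_j$ are distinct and the
KdV flows span the tangent space. On this subset the genus of the potential
therefore equals the dimension of the component.
\end{theorem}

For $\eta$ of infinite order, let $\cL_N(\eta)$ be the set of divisors which
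satisfy \eqref{1.6} and
\[
z_j-z_{j'}\notin\{m\eta\mid m\in\Z,\ |m|\le3\}+\Lambda,\quad j\neq j'.
\]
To such a divisor we attach
\begin{equation}
u(z)=\prod_{j=1}^N\varphi_1\big(z-z_j-\tfrac12\eta\big). \label{4.1}
\end{equation}
The $N$ intervals $\{z_j-\eta,z_j,z_j+\eta,z_j+2\eta\}$ are disjoint and cover all
singular sites. They are apparent by Lemma \ref{l2.6}\,$(i)$. Hence every string
is apparent, and $T+u\,T^{-1}$ is algebro-geometric by Theorem \ref{t2.5}.

\begin{theorem}\label{t4.2}
Let $\eta_n\to0$ have infinite order in $X$. A divisor lies in $\widehat\cL_N$ if
and only if it is the limit of a sequence of divisors whose $n$th term lies in
$\cL_N(\eta_n)$ for all large $n$.
\end{theorem}

\begin{proof}
First let $z^0$ belong to one of the dense open sets of Theorem \ref{t4.1}, and
let $g$ be its genus. Order its components and use the notation of Section
\ref{s3} with $M=N$ and all $s_\ell=1$. Let $Z\subset\C^{N+1}$ be the germ at
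$(z^0,0)$ of the common zero set of the $\Phi_{\ell,1}$.

By Theorem \ref{t3.1}, $Z$ is defined by $N-g$ equations. Each of its irreducible
components therefore has dimension at least $g+1$. On the other hand,
$Z\cap\{\eta=0\}$ has dimension $g$ by Theorem \ref{t4.1}. Thus $\eta$ is a
nonconstant holomorphic function on each component, and hence an open map. It
follows that every neighborhood of $z^0$ meets $\cL_N(\eta_n)$ for all large $n$.
The points $z^0$ are dense in $\widehat\cL_N$. So the distance from any given
point of $\widehat\cL_N$ to $\cL_N(\eta_n)$ tends to zero.

Conversely, suppose that divisors in $\cL_N(\eta_n)$ converge to
$[z_1,\dots,z_N]$, where the $z_j$ need not be distinct. Let $u_n$ be the
corresponding functions \eqref{4.1}, and put $q=-2\sum_j\wp(\cdot-z_j)$. By Lemma
\ref{l2.3} with $p=1$, the functions $F_j[u_n]$ have poles of order at most two at
$4N$ points which do not depend on $j$. They therefore lie in a space of dimension
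$8N$. Hence there are unit vectors $c^{(n)}\in\C^{8N+1}$ with
\[
\sum_{j=0}^{8N}c_j^{(n)}F_j[u_n]=0.
\]
Pass to a subsequence along which $c^{(n)}$ converges. By \eqref{3.1} and Lemma
\ref{lA.1}, the limit is a nontrivial linear relation among
$f_0[q],\dots,f_{8N}[q]$. Since $f_0=1$, differentiating it gives a stationary KdV
equation. Thus $[z_1,\dots,z_N]\in\widehat\cL_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
For constant $q$ take $u_n=e^{\eta_n^2q}$. Otherwise write
$q=q_0-2\sum_j\wp(\cdot-z_j)$ and choose approximating divisors by Theorem
\ref{t4.2}. Multiply the functions \eqref{4.1} by $e^{\eta_n^2q_0}$. This does not
affect the conditions \eqref{2.5}, and \eqref{3.1} gives the convergence. For the
finitely many remaining $n$ take $u_n=1$.
\end{proof}

\begin{remark}
The approximating operators are collisionless even if $q$ is not. The same
dimension count yields approximations with the multiplicities $s_\ell$ of $q$
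whenever the solution set of \eqref{1.2} has, at $q$, the smallest dimension
allowed by Theorem \ref{t3.1}, namely $g-\sum_\ell(s_\ell-1)$. We do not know
whether the multiplicities can always be preserved.
\end{remark}

\appendix

\section{The Toda, Volterra, and KdV hierarchies}\label{sA}

This appendix fixes the notation for the three hierarchies. For background see
\cite[Ch.~1]{GH03} and \cite[Ch.~1]{GHMT08}.

Let $L$ be as in \eqref{2.2}, and let $A$ be the matrix $A_i$ of \eqref{2.3} with
$u,b$ in place of $u_i,b_i$. The operators $L^j$ and $T^{-1}L^j$, $j\ge0$, form a
$K$-basis of the difference operators with coefficients in $K$. In this basis, the
operators commuting with $L$ correspond to the $2\times2$ matrices $V$ over $K[E]$
with $V^+A=AV$. Polynomials in $L$ correspond to scalar matrices, and $\tr V$ is
$\eta$-periodic. Hence $L$ is algebro-geometric if and only if
\begin{equation}
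V^+A=AV\quad\text{for some nonzero traceless }V\text{ over }K[E]. \label{A.1}
\end{equation}
This is the zero curvature form of the stationary Toda hierarchy. The Volterra
case is $b=0$.

Define formal series in $1/E$ by the coefficientwise limits, as $m\to-\infty$ and
$n\to\infty$,
\begin{equation}
G(z+i\eta)=\lim\frac{D_{m,i-1}D_{i+1,n}}{D_{m,n}},\qquad
H(z+i\eta)=\lim\frac{u_iD_{m,i-2}D_{i+1,n}}{D_{m,n}}. \label{A.2}
\end{equation}
Here the determinants are formed along the string through $z$. By Cramer's rule,
the two quotients are the $(i,i)$ entry and $u_i$ times the $(i-1,i)$ entry of
$(E-J_{m,n})^{-1}$. So each coefficient stabilizes to a polynomial in shifts of
$u$ and $b$, and $G=\sum_{j\ge0}\rho_jE^{-j-1}$.

With $S=1+2H$, the three-term recursions for $D_{m,n}$ in $m$ and in $n$ give
\begin{equation}
2(E-b)G=S+S^+,\qquad(E-b)(S^+-S)=2(u^+G^+-uG^-). \label{A.3}
\end{equation}
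For any pair $G,S$, these equations state that
$V=\big(\begin{smallmatrix}S&-2uG\\2G^-&-S\end{smallmatrix}\big)$ satisfies
$V^+A=AV$.

The KdV densities $f_j=f_j[q]$ are defined by
\begin{equation}
f_0=1,\qquad f_{j+1}'=\tfrac14f_j'''+qf_j'+\tfrac12q'f_j, \label{A.4}
\end{equation}
where $f_j$, $j\ge1$, is a differential polynomial in $q$ without constant term.
One calls $q$ a \emph{KdV potential} if $f_1',f_2',\dots$ are linearly dependent.
The dimension of their span is the \emph{genus} of $q$. We use the classical
identity
\begin{equation}
\frac{d}{dt}f_j[q+th]\Big|_{t=0}=\big(j-\tfrac12\big)f_{j-1}[q]\,h
+(\text{total derivative}). \label{A.5}
\end{equation}

Now let $b=0$. Then $S=\sum_{j\ge0}S_jE^{-2j}$ with $S_0=1$. Eliminating $G$ from
\eqref{A.3} gives $(T-1)S_{j+1}=\cR S_j$, where
\[
\cR F=u^+(F^++F^{++})-u(F^-+F).
\]
We can therefore define $F_j=F_j[u]$ by
\begin{equation}
F_0=1,\qquad4\eta^2(T-1)F_{j+1}=\cR F_j-4(T-1)F_j. \label{A.6}
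\end{equation}
Here $F_{j+1}$ is the linear combination of $S_0,\dots,S_{j+1}$, with coefficients
in $\C[1/\eta]$, which solves \eqref{A.6} and vanishes for $u\equiv1$. The next
lemma is a form of the well-known limit from the Toda to the KdV hierarchy, cf.\
Gieseker \cite{Gi96}.

\begin{lemma}\label{lA.1}
Let $u=e^{\eta^2q}$, where $q$ is holomorphic in $z$, in $\eta$ near $0$, and in
any further parameters. Then $F_j[u]$ is holomorphic at $\eta=0$ and equals
$f_j[q]$ there.
\end{lemma}

\begin{proof}
Expanding the shifts writes $F_j$, $j\ge1$, as a Laurent series in $\eta$ whose
coefficients are differential polynomials in $q$ without constant term. Assume
that $F_j=f_j+O(\eta)$. Then
\begin{align*}
\cR F_j-4(T-1)F_j&=F_j^{++}-3F_j^++3F_j-F_j^-\\
&\quad+(u^+-1)(F_j^++F_j^{++})-(u-1)(F_j^-+F_j)\\
&=\eta^3\big(f_j'''+4qf_j'+2q'f_j\big)+O(\eta^4).
\end{align*}
Hence $\eta^{-1}(T-1)F_{j+1}=f_{j+1}'+O(\eta)$. If $F_{j+1}$ began with a negative
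power of $\eta$, its coefficient would have derivative zero and no constant term,
which is impossible. Thus $F_{j+1}=f_{j+1}+O(\eta)$.
\end{proof}

\section{An estimate for continued fractions}\label{sB}

We record the standard consequence of the normality of Jacobi continued fractions
that was used in Lemma \ref{l2.4}. The degree of a nonzero rational function is
its order of growth at infinity.

\begin{lemma}\label{lB.1}
Let $\beta_i,\kappa_i\in\C$ with all $\kappa_i\neq0$, and let
\[
x=\cfrac{1}{E-\beta_1-\cfrac{\kappa_2}{E-\beta_2-\cdots
-\cfrac{\kappa_n}{E-\beta_n}}}.
\]
Let $\gamma,\delta$ be polynomials, not both zero, with $\deg\delta<n$, where
$\deg0=-1$. Then $\gamma+\delta x\neq0$ and
$\deg(\gamma+\delta x)\ge-\deg\delta-1$.
\end{lemma}

\begin{proof}
The case $\delta=0$ is clear, so let $e=\deg\delta\ge0$. Let $P/Q$ be the
convergent of depth $e+1$. Then $\deg Q=e+1$ and $x-P/Q=O(E^{-2e-3})$. The
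polynomials $P$ and $Q$ are coprime because the $\kappa_i$ are nonzero. Hence
$\gamma Q+\delta P\neq0$, since otherwise $Q$ would divide $\delta$. So
$\gamma+\delta P/Q$ has degree at least $-e-1$, whereas
$\delta(x-P/Q)=O(E^{-e-3})$.
\end{proof}

\end{document}
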